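\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{tthm}{Theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\hol}{\mathrm{Hol}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The Dimension Bound for Non-Abelian Holonomy]{A Short Proof of the
Dimension Bound for Complete Flat Homogeneous Spaces with Non-Abelian Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Globke, non-abelian linear holonomy forces a complete flat
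pseudo-Riemannian homogeneous manifold to have Witt index at least $7$, and
hence dimension at least $14$. We prove this by a rank count which needs
neither coordinates nor case distinctions. The same count shows that the Witt
index is at least $2r+3$ whenever the holonomy group contains elements $g,h$
with $gh-hg$ of rank $r>0$. This bound is attained for every possible $r$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The theory of complete flat pseudo-Riemannian homogeneous manifolds goes back
to Joseph A.~Wolf \cite{Wolf_1,Wolf_buch}. He found that their fundamental
groups consist of unipotent affine maps and are nilpotent of class at most two.
Oliver Baues \cite{Baues} showed that the fundamental group can be non-abelian,
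already in signature $(3,3)$. In his example the linear holonomy group is
still abelian.

Manifolds with non-abelian linear holonomy were constructed by Baues and
Wolfgang Globke \cite{BG}: an incomplete one of signature $(4,4)$ and a
complete one of signature $(7,7)$. That the first has the least possible
dimension and Witt index is shown in \cite[Theorem 5.1]{BG} and
\cite[Theorem 2.3]{Globke_2}. The corresponding statement for the second is
the main result of \cite{Globke_1}:

\begin{tthm}[Globke]
Let $M$ be a complete flat pseudo-Riemannian homogeneous manifold of signature
$(n-s,s)$, where $n-s\geq s$. If the linear holonomy group of $M$ is not
abelian, then $s\geq 7$ and $\dim M\geq 14$.
\end{tthm}

Globke's proof, the only one known to us, starts from the block form for the
holonomy matrices obtained in \cite{BG}. It separates cases according to the
dimension of a certain totally isotropic subspace and the ranks of the blocks,
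and rules out the small cases one at a time by computing a fixed point of a
commutator.

In chapter \ref{chp_dimbound} we replace all of this by one count. Given
non-commuting holonomy elements $I+A$ and $I+B$, we show that the totally
isotropic space $\im A$ has dimension at least $6$, and that it can be enlarged
by one more vector. Two ingredients are taken from earlier work: Wolf's
identities for pairs of deck transformations, and Globke's idea of using the
fact that their commutator has no fixed point. Both are proved in a few lines,
in Lemmas \ref{lem_wolf} and \ref{lem_free}. Beyond these we use only the
standard description of $M$ as a quotient (Theorem \ref{thm_transitive}) and
elementary linear algebra.

The count gives more precise information than Globke's theorem, which follows
from it because $r\geq 2$:

\begin{tthm}
Let $r>0$ and $n-s\geq s$. The following are equivalent:
\begin{enumerate}
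\item
There is a complete flat pseudo-Riemannian homogeneous manifold of signature
$(n-s,s)$ whose linear holonomy group contains elements $g,h$ with
$\rk(gh-hg)=r$.
\item
$r$ is even and $s\geq 2r+3$.
\end{enumerate}
\end{tthm}

The implication from (1) to (2) is Theorem \ref{thm_bound}. The examples for
the converse are given in chapter \ref{chp_sharp}, which plays no part in the
proof of the bound.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{chp_prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\RR^n_s$ for $\RR^n$ with a scalar product
$\langle\cdot,\cdot\rangle$ of signature $(n-s,s)$, where $n-s\geq s$. A
subspace is \emph{totally isotropic} if the scalar product vanishes
identically on it. The largest dimension of such a subspace is the
\emph{Witt index} $s$.

The adjoint of a linear map $S$ is denoted by $S^*$, and $S$ is \emph{skew} if
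$S^*=-S$. For skew $S$,
\begin{equation}
\ker S=(\im S)^\bot
\qquad\text{and}\qquad
\rk S\ \text{is even},
\label{eq_skew}
\end{equation}
the latter because $\rk S$ is the rank of the alternating form
$\langle Sx,y\rangle$.

The pair $(I+A,a)$ stands for the affine map $p\mapsto p+Ap+a$. For a subgroup
$\Gamma$ of the isometry group $\Iso(\RR^n_s)$, the linear parts $I+A$ of its
elements form a group $\hol(\Gamma)$. By the \emph{centralizer} of $\Gamma$ we
always mean its centralizer in $\Iso(\RR^n_s)$. Manifolds are connected.
The following is classical, see \cite[Section 2.4, in particular
Theorem 2.4.17, and Lemma 3.4.4]{Wolf_buch}.

\begin{thm}\label{thm_transitive}
The complete flat pseudo-Riemannian manifolds of signature $(n-s,s)$ are the
quotients $M=\RR^n_s/\Gamma$ by groups $\Gamma\subset\Iso(\RR^n_s)$ acting
freely and properly discontinuously. The linear holonomy group of $M$ is
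$\hol(\Gamma)$, and $M$ is homogeneous precisely when the centralizer of
$\Gamma$ is transitive on $\RR^n_s$.
\end{thm}

In this chapter and the next, $\Gamma\subset\Iso(\RR^n_s)$ is any group with
transitive centralizer, and
\[
\alpha=(I+A,a),\qquad \beta=(I+B,b)
\]
are two of its elements.

\begin{lem}[Wolf]\label{lem_wolf}
The maps $A$ and $B$ are skew, and
\[
AB=-BA,\qquad Ab=-Ba.
\]
In particular, $A^2=B^2=0$ and $Aa=Bb=0$.
\end{lem}
\begin{proof}
Let $c$ be an element of the centralizer, with linear part $L$. Then
$\alpha(cp)-cp=L(\alpha p-p)$, and likewise for $\beta$. So the function
\[
p\mapsto\langle\alpha p-p,\beta p-p\rangle=\langle Ap+a,Bp+b\rangle
\]
is invariant under the centralizer, hence constant. The vanishing of its
quadratic and linear terms means
\begin{equation}
A^*B+B^*A=0,\qquad A^*b+B^*a=0.
\label{eq_constant}
\end{equation}
Taking $\beta=\alpha$ gives $A^*A=0$, so that $(I+A)^*(I+A)=I$ reduces to
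$A^*=-A$. By symmetry $B^*=-B$. Now (\ref{eq_constant}) becomes the two asserted
identities, and the remaining ones are the case $\alpha=\beta$.
\end{proof}

The linear parts of $\alpha$ and $\beta$ thus satisfy
\begin{equation}
(I+A)(I+B)-(I+B)(I+A)=2AB,
\label{eq_linear}
\end{equation}
so they commute if and only if $AB=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dimension Bound}
\label{chp_dimbound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first state the fixed point criterion of \cite[Section 3.2]{Globke_1}
without reference to a basis.

\begin{lem}\label{lem_free}
If $AB\neq 0$, then $Ab\notin\im AB$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_wolf},
\begin{equation}
\alpha\beta(p)-\beta\alpha(p)=(AB-BA)p+Ab-Ba=2(ABp+Ab).
\label{eq_commutator}
\end{equation}
If $Ab\in\im AB$, then $\alpha\beta$ and $\beta\alpha$ agree at some point.
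Both commute with a transitive group, so they agree everywhere, and $AB=0$.
\end{proof}

\begin{thm}\label{thm_bound}
Assume $r=\rk AB>0$. Then $r$ is even and
\[
s\geq 2r+3\geq 7.
\]
\end{thm}
\begin{proof}
We use Lemma \ref{lem_wolf} and (\ref{eq_skew}) throughout. Since
$(AB)^*=BA=-AB$, the map $AB$ is skew, so $r$ is even and $r\geq 2$. Since
$A^2=0$, we have $\im A\subset\ker A=(\im A)^\bot$, so $\im A$ is totally
isotropic. The same holds for $\im B$.

\begin{enumerate}
\item[(i)]
\emph{The space $\im A$ has dimension at least $2r+2$.}
Restrict $B$ to $\im A$. The image of this restriction is $\im BA$, of
dimension $r$. Its kernel contains $\im AB$ and $Ab$, because $BAB=-AB^2=0$
and $BAb=-ABb=0$. By Lemma \ref{lem_free} the kernel therefore has dimension at
least $r+1$. Hence $\rk A\geq 2r+1$, and $\rk A\geq 2r+2$ because $\rk A$ is
even.

\item[(ii)]
\emph{It lies in a larger totally isotropic subspace.}
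By Lemma \ref{lem_free} there is a vector $z\in(\im AB)^\bot=\ker AB$ with
$\langle Ab,z\rangle\neq 0$. The vector $Bz$ is isotropic and lies in
$\ker A=(\im A)^\bot$, so $\im A+\RR Bz$ is totally isotropic. Moreover
$Bz\notin\im A$, because $a\in\ker A$ is orthogonal to $\im A$, whereas
\[
\langle a,Bz\rangle=-\langle Ba,z\rangle=\langle Ab,z\rangle\neq 0.
\]
\end{enumerate}
Together, $s\geq\rk A+1\geq 2r+3$.
\end{proof}

\begin{cor}\label{cor_bound}
A complete flat pseudo-Riemannian homogeneous manifold of signature $(n-s,s)$
with non-abelian linear holonomy has $s\geq 7$ and dimension $n\geq 14$.
\end{cor}
\begin{proof}
Write the manifold as $\RR^n_s/\Gamma$ as in Theorem \ref{thm_transitive}. By
(\ref{eq_linear}) there are $\alpha,\beta\in\Gamma$ with $AB\neq 0$. So
$s\geq 7$ by Theorem \ref{thm_bound}, and $n\geq 2s\geq 14$.
\end{proof}

\begin{remark}
Lemma \ref{lem_wolf} remains true if the centralizer merely has an open orbit,
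since a polynomial which is constant on an open set is constant. Step (i)
without the vector $Ab$ then gives $s\geq\rk A\geq 2r\geq 4$. This is the bound
of \cite{BG,Globke_2} for manifolds which need not be complete. Completeness
enters only through Lemma \ref{lem_free} and accounts for three further
isotropic directions: one from $Ab$, one from parity, and one from $Bz$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the Bound}
\label{chp_sharp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Corollary \ref{cor_bound} is sharp by \cite[Example 6.4]{BG}. The following
construction is modelled on that example and covers all ranks and signatures
allowed by Theorem \ref{thm_bound}. It adds a linear representation to the
action of a discrete Heisenberg group on $\RR^6_3$. That action comes from
Baues' example, and we describe it and its centralizer by cross products as
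in \cite[Section 4.3]{Globke_1}.

\begin{example}\label{ex_sharp}
Let $r=2m>0$ and $n-s\geq s\geq 4m+3$. We realize $\RR^n_s$ as an orthogonal
sum $V_1\oplus V_2$ and define $A$ and $B$ on each summand.

Let $V_1=\RR^3\oplus\RR^3$ with
$\langle(u,u'),(v,v')\rangle=u\cdot v'+u'\cdot v$. For $x\in\RR^3$, the map
$L_x(u,u')=(0,x\times u)$ is skew, and $L_xL_y=0$ for all $x,y$. With
$e_1,e_2,e_3$ the standard basis of $\RR^3$, put
\[
A|_{V_1}=L_{e_1},\qquad B|_{V_1}=L_{e_2},\qquad a=(e_1,0),\qquad b=(e_2,0).
\]

Let $E$ be the direct sum of $m$ copies of the four-dimensional exterior
algebra of $\RR^2$. The dual pairing makes $E\oplus E^*$ a space of signature
$(4m,4m)$. Let $V_2$ be its orthogonal sum with a space $W$ of signature
$(n-s-4m-3,\,s-4m-3)$. Let $A$ and $B$ act on $E$ as left multiplication by the
two standard basis vectors of $\RR^2$, on $E^*$ by the negative transposes of
these maps, and on $W$ by zero.

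Then $A$ and $B$ are skew, and
\[
A^2=B^2=0,\quad AB=-BA,\quad Aa=Bb=0,\quad Ab=-Ba=(0,e_3).
\]
The product $AB$ has rank $m$ on each of $E$ and $E^*$ and vanishes on $V_1$ and
$W$, so $\rk AB=r$. Let $\Gamma$ be generated by the isometries
$\alpha=(I+A,a)$ and $\beta=(I+B,b)$.
\end{example}

\begin{prop}\label{prop_sharp}
For the group $\Gamma$ of Example \ref{ex_sharp}, the quotient
$\RR^n_s/\Gamma$ is a complete flat pseudo-Riemannian homogeneous manifold.
\end{prop}
\begin{proof}
We check the conditions of Theorem \ref{thm_transitive}. An affine map
$(I+S,t)$ commutes with $\alpha$ and $\beta$ if and only if
\begin{equation}
SA=AS,\qquad SB=BS,\qquad Sa=At,\qquad Sb=Bt.
\label{eq_centralizer}
\end{equation}

\begin{enumerate}
\item[(i)]
\emph{The action is free and properly discontinuous.}
The map $\kappa=(I+2AB,2Ab)$ satisfies (\ref{eq_centralizer}). Since
$AB(\beta\alpha(p))=ABp$, equation (\ref{eq_commutator}) gives
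$\alpha\beta=\kappa\beta\alpha$. So every element of $\Gamma$ has the form
$\alpha^i\beta^j\kappa^k$ with $i,j,k\in\ZZ$. It acts on the $V_1$-component by
\[
(u,u')\mapsto\bigl(u+x,\ u'+x\times u+(ij+2k)e_3\bigr),
\qquad x=ie_1+je_2.
\]
This map has a fixed point only for $i=j=k=0$. If it takes some point of a
given bounded set into that set, then $i,j$ are bounded, and hence so is $k$.

\item[(ii)]
\emph{For $q\in V_2$, the set $V_1+q$ lies in a single orbit of the
centralizer.}
Given $t=(x,x')\in V_1$, let $S$ be $-L_x$ on $V_1$ and zero on $V_2$. Then
$(I+S,t)$ is an isometry which takes $q$ to $t+q$. It satisfies
(\ref{eq_centralizer}) because $-x\times e_i=e_i\times x$.

\item[(iii)]
\emph{The orbit of $0$ meets $V_1+q$ for every $q\in V_2$.}
We use an isometry of the type of the Eichler transformations. Define a linear
map $\varphi$ by $\varphi|_{V_2}=0$ and
\[
\varphi(u,u')=u_1Aq+u_2Bq+u_3'ABq\in V_2.
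\]
Both $\varphi A$ and $A\varphi$ send $(u,u')$ to $u_2ABq$, and both $\varphi B$
and $B\varphi$ send it to $-u_1ABq$. So $\varphi$ commutes with $A$ and $B$,
and hence so does $\varphi^*$. The adjoint $\varphi^*$ vanishes on $V_1$ and
takes values in the span of $(0,e_1)$, $(0,e_2)$, $(e_3,0)$, where $\varphi$
vanishes. Thus $\varphi^2=(\varphi^*)^2=\varphi\varphi^*=0$, and the
exponential of the skew map $\varphi-\varphi^*$ is the linear isometry
\[
I+S,\qquad S=\varphi-\varphi^*-\tfrac12\varphi^*\varphi.
\]
Put $t=q-\frac12\varphi^*q\in V_1+q$. From $\varphi a=Aq$ and $\varphi^*a=0$
we get $Sa=Aq-\frac12\varphi^*Aq=At$, and similarly $Sb=Bt$. So $(I+S,t)$
satisfies (\ref{eq_centralizer}) and takes $0$ to $t$.
\end{enumerate}
By (ii) and (iii), the centralizer of $\Gamma$ is transitive.
\end{proof}

In view of (\ref{eq_linear}), this completes the proof of the second theorem of
the introduction. For $m=1$ and $W=0$ we obtain signature $(7,7)$, so both
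bounds in Corollary \ref{cor_bound} are attained.

\end{document}
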